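# Embeddings of root systems beyond finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oshima classified, up to the Weyl group, the embeddings of one finite crystallographic root system in another. We solve the same problem for all Kac–Moody root systems, symmetrizable or not, and for the root systems of all finitely generated Coxeter groups. A non-empty set of classes is finite exactly when the source has no affine component. In that case every class has a representative whose heights are bounded linearly in the Cartan numbers, and this order is optimal. It follows that existence and conjugacy of embeddings are decidable. We also extend Oshima's diagram rule, and we prove the conjecture of Raghavan, Roy and Viswanath that Morita's relation is a partial order.

## 1. Introduction

### 1.1 Setting

A *Cartan matrix* $A=(a_{ij})_{i,j\in S}$, with $|S|=n<\infty$, means one of the following:

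- a generalized Cartan matrix (GCM), not necessarily symmetrizable;
- a real symmetric matrix with diagonal entries $2$ and all other entries in $\{-2\cos(\pi/k):k=2,3,\dots\}\cup(-\infty,-2]$.

Let $V$ and $V^\vee$ be real vector spaces with bases $(\alpha_i)$ and $(\alpha_i^\vee)$, paired by $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$. Let $W$ be the Weyl group and $\Sigma=\bigcup_iW\alpha_i$ the set of (real) roots. The height $\operatorname{ht}$ of a vector is the sum of its coordinates.

Subsets $J\subseteq S$ are regarded as full subdiagrams, with Weyl group $W_J$ and root system $\Sigma_J$. Put $J^\perp=\{k\in S:a_{jk}=0\text{ for all }j\in J\}$. A connected diagram is of finite, affine or indefinite type. The words *affine* and *indefinite* always imply connected.

Let $B=(b_{ij})_{1\le i,j\le m}$ be a second Cartan matrix, with root system $\Xi$ and Weyl group $W_B$. Put $\|B\|=\max|b_{ij}|$. For each affine component $C$ of $B$, let $(d_i)_{i\in C}$ be its positive null vector, scaled so that $\max d_i=1$.

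An *embedding* of $\Xi$ in $\Sigma$ is a tuple $\beta=(\beta_1,\dots,\beta_m)\in\Sigma^m$ such that
$$\langle\beta_j,\beta_i^\vee\rangle=b_{ij},\qquad \delta_C(\beta):=\sum_{i\in C}d_i\beta_i\ne0\quad\text{for every affine component }C.$$
Equivalently, it is an injective map $\iota:\Xi\to\Sigma$ that preserves Cartan numbers and satisfies $\iota s_\gamma=s_{\iota\gamma}\iota$ (Lemma 2.1). Write $\operatorname{Hom}(\Xi,\Sigma)$ for the set of embeddings, and put
$$\overline{\operatorname{Hom}}(\Xi,\Sigma)=W\backslash\operatorname{Hom}(\Xi,\Sigma).$$
For finite crystallographic root systems these are Oshima's sets.

The *level* of an affine component $C$ is $\inf_{w\in W}|\operatorname{ht}w\delta_C(\beta)|$. Let $\lambda(\beta)$ be the largest level, or $0$ if $B$ has no affine component.

### 1.2 Previous results

**Finite $\Sigma$.** Oshima's main theorem [O, Theorem 3.5] determines $\overline{\operatorname{Hom}}(\Xi,\Sigma)$ and $\iota(\Xi)^\perp$ for finite irreducible crystallographic systems. For $\Xi=\mathsf A_m$, the classes correspond to paths in an extended Dynkin diagram that start at the extra node. The system $\iota(\Xi)^\perp$ is then generated by the simple roots orthogonal to the path. Dyer and Lehrer [DL2] gave canonical representatives of tuples of vectors under any finite Coxeter group.

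**Affine and hyperbolic $\Sigma$.** Subsystems of affine systems are classified in [DL1, FRT], and hyperbolic subalgebras of hyperbolic algebras are treated in [FT]. When $W$ has finite index in the orthogonal group of the root lattice, finiteness can also be approached through the arithmetic of quadratic forms. That method is not available for general $W$.

**General $\Sigma$.** The strongest results I know restrict the type of $\Xi$.

- Carbone, Raghavan, Ransingh, Roy and Viswanath [CRRRV] count the classes when $A$ is a symmetric GCM and $\Xi$ is overextended. In particular, their number is finite.
- Caprace [Ca, §1.1] proves that a Coxeter group has finitely many conjugacy classes of *2-spherical* reflection subgroups without affine components. This is the case $b_{ij}b_{ji}<4$ for all $i\neq j$. He deduces that 2-spherical Coxeter groups without affine components are co-Hopfian.

**Morita's relation.** A *$\pi$-system* is a set of real roots no difference of which is a real or imaginary root. For symmetrizable GCMs, write $B\preceq A$ if $A$ has a linearly independent $\pi$-system with Cartan matrix $B$. Such a $\pi$-system is an embedding. Raghavan, Roy and Viswanath [RRV, §4] prove that $\preceq$ is antisymmetric in finite, untwisted affine and hyperbolic type. They conjecture that it is antisymmetric in general.

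### 1.3 Results

**Theorem 1 (classification).** Let $A$ be any Cartan matrix.

**(a)** Let $B$ be indefinite. Fix numbers $c_i\ge1$ with $\sum_ic_ib_{ij}<0$ for all $j$. For an embedding $\beta$, put $u=\sum c_i\beta_i^\vee$ and
$$J_i=\{j\in S:\langle\alpha_j,u\rangle=0,\ \alpha_j\perp\beta_1,\dots,\beta_i\}\qquad(0\le i\le m).$$
Call $\beta$ *standard* if $\langle\alpha_j,u\rangle\le0$ for all $j\in S$, and $\langle\beta_i,\alpha_j^\vee\rangle\le0$ for all $i\geq 1$ and $j\in J_{i-1}$.

There are only finitely many standard embeddings. Together with their negatives, they represent each element of $\overline{\operatorname{Hom}}(\Xi,\Sigma)$ exactly once. A standard embedding has stabilizer $W_{J_m}$, and Oshima's formula holds for it:
$$\iota(\Xi)^\perp=\Sigma_{J_m},\qquad J_m=\{j\in S:\alpha_j\perp\iota(\Xi)\}.$$

**(b)** If $B$ is affine, then $\overline{\operatorname{Hom}}(\Xi,\Sigma)=\bigsqcup_I\overline{\operatorname{Hom}}(\Xi,\Sigma_I)$, where $I$ runs over the affine subdiagrams of $S$. Each term is parametrized explicitly in Lemma 4.2.

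**(c)** If all components of $B$ have finite type, then $\overline{\operatorname{Hom}}(\Xi,\Sigma)$ is the disjoint union of the sets $\overline{\operatorname{Hom}}(\Xi,\Sigma_J)$, for $J$ of finite type, modulo the identifications induced by inclusions $J'\subseteq J$.

The new part is (a). Parts (b) and (c) follow familiar lines and are included to complete the classification. The next theorem applies to all $B$, connected or not.

**Theorem 2 (linear height bound).** There is a constant $K$, depending only on $A$, with the following property. For every $B$, every embedding $\beta$ has a conjugate $w\beta$ such that
$$|\operatorname{ht}w\beta_i|\le K\|B\|+\lambda(\beta)\qquad(1\le i\le m).$$
If the entries of $A$ are algebraic, $K$ is computable. In general $K\|B\|$ cannot be replaced by $o(\|B\|)$, even for indefinite $B$ and $m=n=3$.

The constant does not depend on $m$, which may exceed $n$.

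**Corollary 3.**

**(a)** A non-empty set $\overline{\operatorname{Hom}}(\Xi,\Sigma)$ is finite if and only if $B$ has no affine component.

**(b)** For each $N$, the subsystems $\iota(\Xi)\subseteq\Sigma$ with $\|B\|\le N$ and no affine component form finitely many $W$-orbits in total.

**(c)** For matrices with algebraic entries, there are algorithms that decide whether an embedding exists, decide whether two embeddings are conjugate, and list the classes when there are finitely many.

Part (a) extends the finiteness theorem of [CRRRV] to every type for which it can hold. Caprace's theorem on reflection subgroups is contained in the case $N=2$ of (b), because by the Deodhar–Dyer theorem every finitely generated reflection subgroup comes from an embedding.

For a large family of indefinite $\Xi$, the classes can be read from the diagram. Let $X$ be a finite irreducible crystallographic root system with a dominant root $\theta$. Take the diagram formed by $-\theta$ and the simple roots, and attach to the node $-\theta$ a path of $t$ new nodes, using simple edges. Call the result $(X,\theta)[t]$. When $\theta$ is the highest root, $t=1$ and $t=2$ give the overextended and very extended diagrams $X^{++}$ and $X^{+++}$.

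A *$t$-flag* in $S$ consists of a subset $I=Y\sqcup\{o\}$ and nodes $p_1,\dots,p_t$ such that:

- $I\cup\{p_1\}$ is the diagram $(\Sigma_Y,\eta)[1]$ for a dominant root $\eta$ of $\Sigma_Y$, where $o$ is the node $-\eta$ and $p_1$ is the new node;
- $p_1,\dots,p_t$, in this order, form a subdiagram of type $\mathsf A_t$, and $p_2,\dots,p_t\in I\cup I^\perp$.

For a flag, put $Z=I\cap\{p_1,\dots,p_t\}^\perp$. This is a subset of $Y$.

**Theorem 4 (diagram rule).** For every GCM $A$ and every $t\ge1$, there is a bijection
$$\overline{\operatorname{Hom}}\big((X,\theta)[t],\Sigma\big)\;\cong\;\{\pm\}\times\bigsqcup_{t\text{-flags}}W_Z\backslash\{\iota\in\operatorname{Hom}(X,\Sigma_Z):\iota\theta\in W_Y\eta\}.$$

The condition on $\iota\theta$ says only that it has the same length as $\eta$, so the right side can be computed from [O]. The case $t=1$ with $A$ symmetric is the situation of [CRRRV]. As an example, $\mathsf E_{11}$ has two 2-flags, with $Z=\mathsf E_8$ and $Z=\mathsf E_7$. Hence
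$$\#\overline{\operatorname{Hom}}(X^{+++},\mathsf E_{11})=2\,\#\overline{\operatorname{Hom}}(X,\mathsf E_8)+2\,\#\overline{\operatorname{Hom}}(X,\mathsf E_7).$$

**Theorem 5 (rigidity).**

**(a)** Every embedding $\Sigma\to\Sigma$ is bijective if and only if $A$ has no affine component.

**(b)** The conjecture of [RRV] holds: if $A$ and $B$ are symmetrizable GCMs with $A\preceq B\preceq A$, then they agree up to a permutation of the indices.

## 2. Standard facts

The following facts can be found in [V], in [K, MP] for GCMs, and in [Kr, D] for symmetric matrices. They hold equally for coroots. We write $x\ge0$ if all coordinates of $x$ are non-negative.

**(F1) Roots.** Every root $\gamma$ is positive or negative and has connected support. The only roots proportional to it are $\pm\gamma$. The coroot $\gamma^\vee$ has the same sign and support. Orthogonality of roots is a symmetric relation. The system $\Sigma_J$ consists of the roots supported in $J$, which are also the roots whose reflections lie in $W_J$.

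Each $w\in W$ changes the sign of only finitely many roots, and each $w\neq1$ makes some simple root negative. Only finitely many roots have height in a given bounded interval. Every positive root is reached from a simple root by simple reflections that raise the height.

The last fact lets us list the roots of bounded height. Since non-zero off-diagonal entries of $A$ are at most $-1$, it also shows by induction that *the non-zero coordinates of a positive root are at least $1$.*

**(F2) Chambers.** Call $x\in V$ *$J$-antidominant* if $\langle x,\alpha_j^\vee\rangle\le0$ for all $j\in J$, and *antidominant* if this holds for $J=S$. For such $x$, let $J'$ be the set of $j\in J$ where equality holds. Then:

- $wx-x\ge0$ for all $w\in W_J$, so $x$ is the only $J$-antidominant element of $W_Jx$;
- the stabilizer of $x$ in $W_J$ is $W_{J'}$;
- the roots of $\Sigma_J$ orthogonal to $x$ form $\Sigma_{J'}$.

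An element of least height in a $W_J$-orbit is $J$-antidominant. A linear form that is negative on only finitely many positive roots is $W$-conjugate to one that is non-negative on all of them.

**(F3) Types.** A connected $A$ has a strictly positive eigenvector, its Perron–Frobenius vector. The type is finite, affine or indefinite according as the eigenvalue is positive, zero or negative. The transpose has the same type. If $c$ is strictly positive and $Ac\le0$, then $A$ is affine when $Ac=0$ and indefinite otherwise.

We say that a diagram has finite type if all its components do. This is equivalent to finiteness of $W$, and it implies that $A$ is invertible. Proper subdiagrams of affine diagrams have finite type.

**(F4) Affine diagrams.** Let $I$ be affine. The span $V_I$ of $\Sigma_I$ carries a $W_I$-invariant positive semidefinite form. Its radical is spanned by a $W_I$-fixed vector $\delta_I\ge 0$ with support $I$. The image $\bar\Sigma_I$ of $\Sigma_I$ in $\bar V_I=V_I/\mathbb R\delta_I$ is finite. The group $W_I$ acts on $\bar V_I$ through a finite reflection group $\bar W_I$. The kernel consists of the *translations*
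$$v\mapsto v+\tau(\bar v)\delta_I,$$
where $\tau$ runs over a full lattice $T_I\subset\bar V_I^*$.

**(F5) The Tits cone.** Every finite subgroup of $W$ is conjugate into a finite $W_J$. Let $F_J\subset V^*$ be the set of forms that vanish on $\alpha_j$ for $j\in J$ and are positive on the other simple roots. The sets $gF_J$, for $J$ of finite type and $g\in W/W_J$, partition a convex set. For such $J$, the sets $hF_{J'}$ with $h\in W_J$ and $J'\subseteq J$ cover a neighbourhood of $F_J$.

For an embedding $\beta$, let $q$ be the linear map that sends the simple roots of $\Xi$ to the $\beta_i$.

**Lemma 2.1.** The rule $s_i\mapsto s_{\beta_i}$ defines an injective homomorphism $W_B\to W$. The map $\iota=q|_\Xi$ is an equivariant injection into $\Sigma$ that preserves Cartan numbers. Every injection $\Xi\to\Sigma$ that preserves Cartan numbers and commutes with reflections arises in this way.

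*Proof.* If $b_{ij}b_{ji}<4$, then $V$ is the direct sum of the plane spanned by $\beta_i,\beta_j$ and the common fixed space of their reflections. So the Coxeter relations hold. The map $q$ and its analogue on coroots are equivariant and preserve the pairing.

No non-trivial non-negative combination of the $\beta_i$ from one component $C$ vanishes. Indeed, its coefficients would form a non-negative null vector of $C$. By (F3), $C$ would be affine, and we would get $\delta_C(\beta)=0$.

An element $w\ne1$ of $W_B$ makes some simple root negative, so by the previous paragraph it moves the corresponding $\beta_i$. Thus $W_B\to W$ is injective. If $q\gamma=q\gamma'$, then $s_\gamma=s_{\gamma'}$, so $\gamma'=\pm\gamma$, and the sign must be $+$.

Conversely, a map that commutes with reflections is determined by the images of the simple roots, and so is of the form $q|_\Xi$. Its injectivity and (F4) force $\delta_C(\beta)\neq0$. ∎

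Once $\beta$ is fixed, we regard $W_B$ as a subgroup of $W$.

## 3. Normal position

Lemma 3.1 is known for linearly independent $\pi$-systems in symmetrizable type [CRRRV, §3]. For symmetric matrices, both lemmas of this section are closely related to Dyer's theorems on imaginary cones [D, Theorems 6.3 and 7.6]. Limit directions of roots were already used in [K, §§5.8–5.9]. The proofs below need neither an invariant form nor linear independence.

**Lemma 3.1.** Let $B$ be connected and let $\beta$ be an embedding. There are a sign $\varepsilon$ and an element $w\in W_B$ such that all $\varepsilon w\beta_i$ are positive. If $B$ is not of finite type, then $\varepsilon$ is unique and depends only on the $W$-orbit of $\beta$.

*Proof.* Let $\Xi_\pm$ be the set of positive $\gamma\in\Xi$ with $\pm q\gamma>0$. We claim that one of these two sets is finite. We may assume that $\Xi$ is infinite, so $m\ge2$. Consider the closed convex $W_B$-stable cones
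$$\mathcal K_\pm=\{x\in\mathbb R\Xi:\ wx\ge0\text{ and }\pm q(wx)\ge0\text{ for all }w\in W_B\}.$$

Suppose $\Xi_\pm$ is infinite. Let $x\neq0$ be a limit of $\gamma/\operatorname{ht}\gamma$ along a sequence of distinct $\gamma\in\Xi_\pm$. Each $w\in W_B$ changes the sign of only finitely many roots of $\Xi$ and of $\Sigma$, and $q$ is injective on $\Xi$. Hence $x\in\mathcal K_\pm$.

The cone $\mathcal K_\pm$ is stable under the operator
$$M=1+s_1+\dots+s_m=(m+1)\mathrm{Id}-B.$$
This matrix is non-negative and irreducible, and has positive diagonal. By the Perron–Frobenius theorem, $M^kx/\operatorname{ht}(M^kx)$ converges to the Perron–Frobenius vector $p$ of $B$. So $p\in\mathcal K_\pm$.

If both $\Xi_+$ and $\Xi_-$ were infinite, we would get $q(p)=0$. This was excluded in the proof of Lemma 2.1, and the claim follows.

Choose $\varepsilon$ with $\Xi_{-\varepsilon}$ finite. Applying (F2) to the form $\varepsilon\operatorname{ht}\circ\, q$ gives $w$. Conversely, the existence of such a $w$ implies that $\Xi_{-\varepsilon}$ is finite. For infinite $\Xi$ this condition determines $\varepsilon$, and it is $W$-invariant by (F1). ∎

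For $B$ affine or indefinite, we call $\varepsilon$ the *sign* of $\beta$. Negating $\beta$ reverses it.

**Lemma 3.2.** Let $B$ be affine or indefinite, and let $\beta$ have sign $+$. Fix $c_i>0$ with $\sum_ic_ib_{ij}\le0$ for all $j$, and put $u=u(\beta)=\sum c_i\beta_i^\vee$. After conjugation, $\beta$ is in *normal position*: all $\beta_i$ are positive and $u$ is antidominant.

In normal position, put $I=\operatorname{supp}u$ and $I_0=\{j\in I:\langle\alpha_j,u\rangle=0\}$. Then:

1. all $\beta_i$ lie in $\Sigma_I$, and $I$ is affine or indefinite according as $B$ is;
2. the stabilizer of $u$ is $W_{I_0}\times W_{I^\perp}$;
3. every root orthogonal to all the $\beta_i$ lies in $\Sigma_{I_0}\cup\Sigma_{I^\perp}$.

*Proof.* Among the conjugates of $\beta$ that consist of positive roots, choose one minimizing $\operatorname{ht}u$. This is possible by Lemma 3.1 and (F1).

Let $g\in W$. Since $g\beta$ has sign $+$, there is $w\in W_B$ such that $\gamma=gw\beta$ consists of positive roots. By (F2) for $B$, we have $w^{-1}u=\sum c_i'\beta_i^\vee$ with $c_i'\ge c_i$. Therefore
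$$\operatorname{ht}(gu)=\sum c_i'\operatorname{ht}\gamma_i^\vee\ \ge\ \operatorname{ht}u(\gamma)\ \ge\ \operatorname{ht}u.$$
So $u$ is antidominant.

The set $I$ is the union of the supports of the $\beta_i$. It is connected, because these supports and $B$ are connected. The numbers $\langle\alpha_j,u\rangle$ for $j\in I$ are non-positive. They all vanish exactly when all $\langle\beta_i,u\rangle$ vanish. Now (F3) gives (1).

For $j\notin I$, we have $\langle\alpha_j,u\rangle=0$ exactly when $j\in I^\perp$. So (2) and (3) follow from (F2). ∎

## 4. Proof of Theorem 1

The vector $u$ plays the role of Dynkin's characteristic. The key estimate says that pairing with $u$ controls heights, with a constant *independent of $u$*.

**Lemma 4.1.** There is a constant $K_0=K_0(A)$ with the following property. Let $u\in V^\vee$ be antidominant, with indefinite support $I$ and all non-zero coordinates at least $1$. Then $I_0=\{j\in I:\langle\alpha_j,u\rangle=0\}$ has finite type, and
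$$|\operatorname{ht}\gamma|\le K_0\big(1+|\langle\gamma,u\rangle|\big)\qquad\text{for all }\gamma\in\Sigma_I.$$

*Proof.* For each affine or indefinite $L\subseteq S$, let $v_L\in V$ be its Perron–Frobenius vector of height $1$. Then $\langle v_L,\alpha_k^\vee\rangle\le0$ for all $k\in S$. Let $\kappa>0$ be the least non-zero value of $|\langle v_L,\alpha_k^\vee\rangle|$, over all $L$ and $k$.

If $L\subseteq I$, then $\langle v_L,\alpha_k^\vee\rangle\neq0$ for some $k\in I$. Indeed, if $L\ne I$, take a neighbour of $L$ in $I\setminus L$. If $L=I$, take any $k\in I$. Hence $\langle v_L,u\rangle\le-\kappa$. Since $v_L$ is a convex combination of simple roots, some $j\in L$ has $\langle\alpha_j,u\rangle\le-\kappa$. It follows that
$$J=\{j\in I:\langle\alpha_j,u\rangle>-\kappa\}\supseteq I_0$$
contains no such $L$. So $J$ has finite type.

Let $\gamma=\sum g_j\alpha_j\in\Sigma_I$ be positive. By the definition of $J$,
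$$\sum_{j\notin J}g_j\le\kappa^{-1}|\langle\gamma,u\rangle|.$$
If $\gamma\in\Sigma_J$, its height is bounded in terms of $A$. Otherwise $w_J\gamma>0$, where $w_J$ is the longest element of $W_J$. Since $\operatorname{ht}w_J\alpha_j=-1$ for $j\in J$, we get
$$\operatorname{ht}\gamma\le\operatorname{ht}(\gamma+w_J\gamma)=\sum_{j\notin J}g_j\,(1+\operatorname{ht}w_J\alpha_j).$$
There are only finitely many pairs $(J,j)$, so the lemma follows. ∎

**Proof of Theorem 1(a).** Let $\beta$ be standard. Since $u$ is antidominant and $\langle\beta_i,u\rangle<0$, every $\beta_i$ is positive. Thus $\beta$ has sign $+$ and is in normal position. The numbers $\langle\beta_i,u\rangle$ depend only on $B$ and $c$. By Lemma 4.1 the heights of the $\beta_i$ are bounded, so there are finitely many standard embeddings.

Now let $\beta$ be any embedding of sign $+$, and put it in normal position. We normalize its members one at a time, as in [O] and [DL2]. The group $W_{J_0}$ fixes $u$, so it keeps every $\beta_i$ positive. Use it to minimize the height of $\beta_1$. Then $\beta_1$ is $J_0$-antidominant, and its stabilizer in $W_{J_0}$ is $W_{J_1}$. Use $W_{J_1}$ to minimize the height of $\beta_2$, and continue. The result is standard.

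Suppose $\beta$ and $w\beta$ are both standard. Then (F2) shows successively that $w$ fixes $u,\beta_1,\dots,\beta_m$, and that it lies in $W_{J_0},W_{J_1},\dots,W_{J_m}$. This proves uniqueness and identifies the stabilizer. A root is orthogonal to $\iota(\Xi)$ exactly when its reflection fixes $\beta$, so $\iota(\Xi)^\perp=\Sigma_{J_m}$. Negation deals with the embeddings of sign $-$. ∎

The next lemma describes embeddings in an affine system by gradients and lifts, as in [DL1].

**Lemma 4.2.** Let $I\subseteq S$ be affine, and let $B$ be arbitrary.

1. If $\beta$ is an embedding in $\Sigma_I$, then $B$ has no indefinite component. For each affine component $C$, we have $\delta_C(\beta)\in\mathbb R\delta_I$, and the level of $C$ is $|\operatorname{ht}\delta_C(\beta)|$.
2. The roots with the same image in $\bar\Sigma_I$ as a given root $\gamma$ form a progression $\gamma+\mathbb Ze_\gamma\delta_I$, with $e_\gamma>0$.
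3. From each $\bar W_I$-orbit of tuples in $\bar\Sigma_I$ with Cartan matrix $B$, choose a tuple $\bar\beta$ and a lift $\beta$. The classes in $\overline{\operatorname{Hom}}(\Xi,\Sigma_I)$ over that orbit correspond bijectively to the elements
$$[(t_i)]\in\Big(\bigoplus_i\mathbb Ze_{\beta_i}\Big)\Big/\big\{(\tau(\bar\beta_i))_i:\tau\in T_I\big\}$$
for which the tuple $(\beta_i+t_i\delta_I)$ has all $\delta_C\ne0$.

*Proof.* (1) The first assertion is Lemma 3.2(1), applied in $\Sigma_I$. The vector $\delta_C(\beta)$ is orthogonal to the $\beta_i$ with $i\in C$. So it is isotropic, and therefore lies in $\mathbb R\delta_I$. Since $\delta_I$ is antidominant, it has least height in its $W$-orbit.

(2) The set of $t$ with $\gamma+t\delta_I\in\Sigma_I$ contains $0$, is discrete by (F1), and is infinite by (F4). It is closed under $(t,t')\mapsto2t-t'$, because
$$-s_{\gamma+t\delta_I}(\gamma+t'\delta_I)=\gamma+(2t-t')\delta_I.$$
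So it consists of the integer multiples of its least positive element.

(3) The Cartan matrix of a tuple depends only on its image in $\bar\Sigma_I$. The stabilizer of $\bar\beta$ in $\bar W_I$ is generated by the reflections in roots orthogonal to $\bar\beta$. These lift to reflections that fix every lift of $\bar\beta$. Hence two lifts are $W_I$-conjugate exactly when they differ by a translation. ∎

By Lemmas 3.2 and 4.2(1), the level of a component lying in some $\Sigma_J$ is the same whether it is computed with $W_J$ or with $W$.

**Proof of Theorem 1(b).** Take $c$ to be a positive null vector of $B^T$. By Lemma 3.2, every embedding is conjugate into some affine $\Sigma_I$.

Let $\beta$ lie in $\Sigma_I$ and have sign $+$. Lemma 3.2, applied in $\Sigma_I$, shows that some $W_I$-conjugate of $u(\beta)$ is a positive null vector with support $I$. That vector is $W_I$-fixed, so $u(\beta)$ itself is antidominant with support $I$.

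Two conjugate embeddings of this kind therefore have the same $u$ and the same $I$. A conjugating element lies in $W_I\times W_{I^\perp}$, and the second factor acts trivially on $\Sigma_I$. Negation deals with sign $-$. ∎

**Proof of Theorem 1(c).** This is the usual convexity argument in the Tits cone. By (F5), every embedding is conjugate into a finite $\Sigma_J$.

Suppose that $\beta$ lies in $\Sigma_J$ and $w\beta$ lies in $\Sigma_{J'}$, with $J$ and $J'$ of finite type. Join a point of $F_J$ to a point of $w^{-1}F_{J'}$ by a segment. Each point $f$ of the segment vanishes on $\beta$ and lies in some $gF_L$ with $L$ of finite type. It therefore determines a class $[g^{-1}\beta]\in\overline{\operatorname{Hom}}(\Xi,\Sigma_L)$.

By the last statement of (F5), this class is locally constant in $f$ modulo the stated identifications. Hence the classes at the two ends are identified. ∎

## 5. Proofs of Theorem 2 and Corollary 3

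To obtain a linear bound independent of $m$, we build $u$ from boundedly many coroots, with bounded coefficients.

**Lemma 5.1.** Let $\beta$ be an embedding and $C$ an indefinite component of $B$. Put $P=(5n+10)^{n+2}$. There are an indefinite subdiagram $D\subseteq C$ with $|D|\le n+2$ and numbers $c_i\in[1,P]$, for $i\in D$, such that:

- $(\beta_i)_{i\in D}$ and $(\beta_i)_{i\in C}$ span the same space;
- $\sum_{i\in D}c_ib_{ij}<0$ for all $j\in D$.

*Proof.* Start with $D$ a single node, and let $U$ denote the span of $(\beta_i)_{i\in D}$. Suppose some root of the component is not in $U$. Since $C$ is connected, there are adjacent $i,j\in C$ with $\beta_i\in U$ and $\beta_j\notin U$. Then $\beta_j^\vee$ does not vanish on $U$, so $j$ is adjacent to $D$. Add $j$ to $D$. Repeating this gives a connected $D$ with the full span and $|D|\le n$.

If $D$ has finite type, add any neighbour in $C$. The roots become linearly dependent, so the matrix becomes singular and is no longer of finite type. If $D$ is now affine, add one more neighbour. The result is indefinite, and $k=|D|\le n+2$.

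Define a matrix $M$ on $D$ by $M_{jj}=0$ and $M_{ji}=\min(5,|b_{ij}|)$ for $i\neq j$. Its spectral radius $r$ is at most $5k$. We also have $r>2$. If no entry was truncated, this holds because $D$ is indefinite. Otherwise $M$ has a principal $2\times2$ submatrix of spectral radius at least $\sqrt5$.

Let $c$ be the positive eigenvector of $M$ with least entry $1$. The non-zero entries of $M$ are at least $1$, so $c_i\le rc_j$ for adjacent $i,j$. Hence all $c_i\le P$. Finally,
$$\sum_{i\in D} c_ib_{ij}\le(2-r)c_j<0.\qquad∎$$

**Proof of Theorem 2.** We use induction on $n$. If $B$ has finite type, conjugate $\beta$ into a finite $\Sigma_J$, where heights are bounded.

Otherwise, choose a component $C$ that is not of finite type. If $C$ is indefinite, take $D$ and $c$ from Lemma 5.1. If $C$ is affine, take $D=C$ and let $c$ be a positive null vector of its transposed matrix. Negating $\beta$ does not affect the assertion. So we may assume that $(\beta_i)_{i\in D}$ is in normal position, with vector $u$ and support $I$.

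All $\beta_i$ with $i\in C$ lie in $\Sigma_I$, by the condition on spans. By Lemma 3.2(3), every other component lies in $\Sigma_I$ or in $\Sigma_{I^\perp}$. The groups $W_I$ and $W_{I^\perp}$ act independently on these two systems. The induction hypothesis handles the components in $\Sigma_{I^\perp}$, so it remains to treat those in $\Sigma_I$.

*Case 1: $C$ is indefinite.* The non-zero coordinates of $u$ are at least $1$, by (F1). For every $i$ we have $|\langle\beta_i,u\rangle|\le(n+2)P\|B\|$. So Lemma 4.1 gives
$$|\operatorname{ht}\beta_i|\le K_0\big(1+(n+2)P\|B\|\big)\qquad\text{whenever }\beta_i\in\Sigma_I.$$

*Case 2: $C$ is affine.* Then $I$ is affine, and the components lying in $\Sigma_I$ are finite or affine. From each affine one, delete a node with $d_i=1$. The remaining roots in $\Sigma_I$ have an invertible Cartan matrix, so their images in $\bar V_I$ are linearly independent. In particular, there are fewer than $n$ of them.

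Choose $\tau_0\in\bar V_I^*$ such that
$$\operatorname{ht}\beta_i+\tau_0(\bar\beta_i)\operatorname{ht}\delta_I=0$$
for each of these roots. Then choose $\tau\in T_I$ with $\tau-\tau_0$ in a fixed fundamental parallelepiped of $T_I$, and translate by $\tau$. Since $\bar\Sigma_I$ is finite, the remaining roots now have $|\operatorname{ht}\beta_i|\le K_1$, where $K_1$ depends only on $A$. By Lemma 4.2(1), each deleted root has $|\operatorname{ht}\beta_i|\le\lambda(\beta)+nK_1$.

This proves the bound. The constants come from finitely many eigenvectors, finite reflection groups and translation lattices. All of these are computable when the entries of $A$ are algebraic.

*Sharpness.* Take
$$A=\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix},\qquad\delta=\alpha_1+\alpha_2,\qquad\beta=(\alpha_1,\ N\delta-\alpha_1,\ \alpha_3),$$
where $N\ge2$ is an integer. The Cartan matrix $B$ of $\beta$ is indefinite, and $\|B\|=N$. Since $\delta$ is antidominant,
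$$\operatorname{ht}w\beta_1+\operatorname{ht}w\beta_2=N\operatorname{ht}w\delta\ge2N\qquad\text{for all }w\in W.$$
So every conjugate contains a root of height at least $\|B\|$. ∎

**Proof of Corollary 3.** Part (b) and the "if" direction of (a) follow from Theorem 2 and (F1).

Suppose $\beta$ has an affine component $C$. After negating if necessary, put this component in normal position, with support $I$. Then every $\beta_j$ lies in $\Sigma_I\cup\Sigma_{I^\perp}$. We may therefore replace the $\beta_i$, for $i\in C$, by arbitrary positive lifts of the $\bar\beta_i$. The result is again an embedding, and the levels of the other components are unchanged. High lifts make the level of $C$ arbitrarily large. The level is a $W$-invariant, so (a) follows.

Taking instead the lowest positive lifts, one affine component at a time, gives an embedding with $\lambda\le K_2$ for a computable constant $K_2(A)$. So if any embedding exists, there is one whose heights are at most $K\|B\|+K_2$ in absolute value. A finite search decides existence.

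It remains to decide whether two embeddings $\beta,\beta'$ are conjugate. If $B$ has finite type, use Theorem 1(c). Otherwise, choose a component that is not of finite type and a vector $c$ for it. By searching through $\pm W$, put this component in normal position for both embeddings. If the two signs or the two vectors $u$ differ, the embeddings are not conjugate.

If they agree, any conjugating element lies in $W_{I_0}\times W_{I^\perp}$. The two embeddings must then send the same components into $\Sigma_I$, and the problem splits in two. The part in $\Sigma_{I^\perp}$ is decided by induction on $n$. If $I$ is indefinite, the part in $\Sigma_I$ is a finite check, because $W_{I_0}$ is finite by Lemma 4.1. If $I$ is affine, Lemma 4.2(3) reduces it to integer linear algebra.

Combining this test with the height bound lists the classes when there are finitely many. ∎

## 6. Proof of Theorem 4

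In this section $A$ is a GCM. We first extend the level-one case of [O, Lemma 4.3] to infinite systems.

**Lemma 6.1.** Let $p\notin L$, and let $\gamma$ be a root supported in $L\cup\{p\}$. If $\gamma$ and $\gamma^\vee$ both have $p$-coordinate $1$, then $\gamma\in W_L\alpha_p$.

*Proof.* The hypotheses are $W_L$-invariant and force $\gamma>0$. By minimizing the height, we may assume that $\gamma$ is $L$-antidominant. Then
$$2=\langle\gamma,\gamma^\vee\rangle\le\langle\gamma,\alpha_p^\vee\rangle.$$
So $s_p\gamma$ has negative $p$-coordinate, which forces $\gamma=\alpha_p$. ∎

Let $x\in V$ and $y\in V^\vee$ be $J$-antidominant vectors with integer coordinates. Assume that $\langle x,\alpha_j^\vee\rangle$ and $\langle\alpha_j,y\rangle$ vanish for the same subset $J'$ of indices $j\in J$. A *tail at $(x,y)$ in $\Sigma_J$* is a sequence $\gamma_1,\dots,\gamma_t\in\Sigma_J$ with Cartan matrix $\mathsf A_t$ such that
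$$\langle\gamma_1,y\rangle=\langle x,\gamma_1^\vee\rangle=-1,\qquad\gamma_2,\dots,\gamma_t\in\Sigma_{J'}.$$

**Lemma 6.2.** Each $W_{J'}$-orbit of tails contains exactly one tail $(\alpha_{p_1},\dots,\alpha_{p_t})$ consisting of simple roots. Its stabilizer in $W_{J'}$ is $W_{J'\cap\{p_1,\dots,p_t\}^\perp}$.

*Proof.* By integrality, the support of $\gamma_1$ has exactly one node $p_1$ outside $J'$, and both $\gamma_1$ and $\gamma_1^\vee$ have coordinate $1$ there. The node $p_1$ is an invariant of the orbit. By Lemma 6.1 we may assume $\gamma_1=\alpha_{p_1}$.

This root is $J'$-antidominant, so its stabilizer in $W_{J'}$ is $W_{J'\cap\{p_1\}^\perp}$. By (F2), $\gamma_2,\dots,\gamma_t$ is a tail at $(\alpha_{p_1},\alpha_{p_1}^\vee)$ in $\Sigma_{J'}$. Induction on $t$ finishes the proof. ∎

For finite $\Sigma$, take $J=S$ and $(x,y)=(\alpha_0,\alpha_0^\vee)$, where $\alpha_0$ is an antidominant root. Lemma 6.2 is then Oshima's theorem for $\Xi=\mathsf A_{t+1}$.

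**Proof of Theorem 4.** An embedding of $(X,\theta)[t]$ consists of an embedding $\iota$ of $X$, a root $\beta_0$ for the node $-\theta$, and roots $\gamma_1,\dots,\gamma_t$ for the path. The pair $(\iota,\beta_0)$ is an embedding of affine type, by Lemma 2.1. Its sign gives the factor $\{\pm\}$, so assume that the sign is $+$. Its null root and null coroot are
$$x=\beta_0+\iota\theta,\qquad y=\beta_0^\vee+(\iota\theta)^\vee.$$

*Every class comes from a flag.* Put $(\iota,\beta_0)$ in normal position, with $u=y$ and support $I$. Then $x$ is a positive multiple of $\delta_I$. The sequence $(\gamma_k)$ is a tail at $(x,y)$, with $J=S$ and $J'=I\cup I^\perp$. The group $W_{J'}$ fixes $x$ and $y$ and preserves $\Sigma_I$. So by Lemma 6.2 we may assume $\gamma_k=\alpha_{p_k}$ for all $k$.

Both $x$ and $y$ have positive integer coordinates on $I$, and
$$\langle x,\alpha_{p_1}^\vee\rangle=\langle\alpha_{p_1},y\rangle=-1.$$
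Hence $p_1$ has a unique neighbour $o$ in $I$, the edge joining them is simple, and $x$ and $y$ have $o$-coordinate $1$. Put $Y=I\setminus\{o\}$.

The reflections in $\iota(X)$ lie in $W_I$ and fix the tail. By Lemma 6.2, $\iota(X)\subseteq\Sigma_Z\subseteq\Sigma_Y$. Thus $\beta_0$ and $\beta_0^\vee$ have $o$-coordinate $1$. Lemma 6.1 gives $\beta_0=w\alpha_o$ with $w\in W_Y$. Putting $\eta=w^{-1}\iota\theta$, we obtain
$$x=\alpha_o+\eta,\qquad y=\alpha_o^\vee+\eta^\vee.\tag{$*$}$$
The root $\eta$ has support $Y$, so $Y$ is connected. Since $x$ and $y$ are null vectors of $I$, the root $\eta$ is dominant in $\Sigma_Y$, and $I$ is the extension of $Y$ by $-\eta$. We have therefore obtained a $t$-flag, with $\iota\theta\in W_Y\eta$.

*Every flag gives embeddings.* Conversely, take a flag and $\iota\in\operatorname{Hom}(X,\Sigma_Z)$ with $\iota\theta=w\eta$ for some $w\in W_Y$. Define $x$ and $y$ by $(*)$. Then $\beta_0=x-\iota\theta=w\alpha_o$ is a root, with coroot $y-(\iota\theta)^\vee$. These formulas show that $(\iota,\beta_0,\alpha_{p_1},\dots,\alpha_{p_t})$ has the required Cartan matrix. Its sign is $+$, because every conjugate of $y$ is non-negative.

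*Conjugacy.* Suppose $g\in W$ carries one such embedding to another. Their vectors $y$ are antidominant, hence equal. So the sets $I$ agree, and $g\in W_{I\cup I^\perp}$. By Lemma 6.2 the paths agree, and $g\in W_Z\times W_{I^\perp}$. Hence the flags are equal and the two maps $\iota$ are $W_Z$-conjugate. Conversely, $W_Z$ fixes $x$ and the path, so $W_Z$-conjugate maps give conjugate embeddings. ∎

## 7. Proof of Theorem 5

Applying Lemma 3.1 to each component shows that the image of any embedding is also the image of an embedding consisting of positive roots.

**Lemma 7.1.** If an embedding $\Xi\to\Sigma$ is surjective, then after sign changes on components and conjugation, $\beta$ is an ordering of the simple roots. In particular, $B$ and $A$ agree up to a permutation.

*Proof.* Make all $\beta_i$ positive. Each $\alpha_j$ is then a non-negative combination of the $\beta_i$, so it is one of them. Conversely, each $\beta_i$ satisfies $\langle\beta_i,\alpha_j^\vee\rangle>0$ for some $j$. Since the off-diagonal entries of $B$ are non-positive, $\beta_i=\alpha_j$. ∎

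**Proof of Theorem 5(a).** By Lemma 7.1, the surjective self-embeddings form finitely many classes. So if $A$ has an affine component, Corollary 3(a) provides a self-embedding that is not surjective.

Now assume that $A$ has no affine component, and use induction on $n$.

*Step 1: $\Sigma$ does not embed in $\Sigma_L$ for any $L\subsetneq S$.* Suppose $\varphi:\Sigma\to\Sigma_L$ is such an embedding, with $L$ minimal.

If $L$ had an affine component $I$, the components of $\Sigma$ sent into $\Sigma_I$ would have finite type, by Lemma 4.2(1). By (F5), $W_I$ would conjugate them simultaneously into some $\Sigma_J$ with $J\subsetneq I$. This contradicts the minimality of $L$.

So the induction hypothesis applies to $L$, and gives $\varphi(\Sigma_L)=\Sigma_L$. This contradicts the injectivity of $\varphi$ on $\Sigma$.

*Step 2.* Let $\iota$ be a self-embedding. By Corollary 3(a), $\iota^k=w\iota^l$ for some $k>l$ and $w\in W$. Put $\Gamma_j=w^{-j}\iota^l(\Sigma)$. Then
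$$\Gamma_0\subseteq\Gamma_1\subseteq\Gamma_2\subseteq\cdots.$$
Each $\Gamma_j$ is the image of a self-embedding $\varphi_j$ with all $\varphi_j(\alpha_i)$ positive.

The roots $\varphi_j^{-1}\varphi_0(\alpha_i)$, for $i\in S$, are positive and have Cartan matrix $A$. By Step 1, their supports cover $S$. So the roots $\varphi_0(\alpha_i)$ are non-negative combinations of the roots $\varphi_j(\alpha_a)$, and by (F1) each $\varphi_j(\alpha_a)$ occurs in one of them with coefficient at least $1$. Hence
$$\operatorname{ht}\varphi_j(\alpha_a)\le\max_i\operatorname{ht}\varphi_0(\alpha_i)\qquad\text{for all }j\text{ and }a.$$

There are thus only finitely many distinct $\Gamma_j$. So $\Gamma_j=\Gamma_{j+1}$ for some $j$, and therefore $w\Gamma_0=\Gamma_0$. This says that $\iota^k(\Sigma)=\iota^l(\Sigma)$. By injectivity, $\iota^{k-l}(\Sigma)=\Sigma$, so $\iota$ is surjective. ∎

**Proof of Theorem 5(b).** *Reduction to connected diagrams.* The two $\pi$-systems give injective linear maps, in both directions, between the spans of the two root systems. These maps are therefore bijective. Each sends a component into a single component, so they induce surjections, and hence bijections, between the two sets of components.

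Each component is $\preceq$ its image. The composite of the two bijections has finite order, and $\preceq$ is transitive [CRRRV, Corollary 2.14]. So each component and its image are related in both directions. We may therefore assume that $A$ and $B$ are connected.

*One of the matrices is not affine.* By symmetry, say it is $A$. By (a), the composite $\Sigma\to\Xi\to\Sigma$ is surjective. So $\Xi\to\Sigma$ is surjective, and Lemma 7.1 applies.

*Both matrices are affine.* By Lemma 4.2(1), the two linear isomorphisms preserve the null lines. They induce injections in both directions between the finite, possibly non-reduced, root systems $\bar\Xi$ and $\bar\Sigma$. These injections are therefore isomorphisms.

By [K, §§6.3–6.4], the finite system of an untwisted type $X_l^{(1)}$ is $X_l$. For the twisted types it is as follows.

| Affine type | $\mathsf A_{2l}^{(2)}$, $l\ge1$ | $\mathsf A_{2l-1}^{(2)}$, $l\ge3$ | $\mathsf D_{l+1}^{(2)}$, $l\ge2$ | $\mathsf E_6^{(2)}$ | $\mathsf D_4^{(3)}$ |
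|---|---|---|---|---|---|
| Finite system | $\mathsf{BC}_l$ | $\mathsf C_l$ | $\mathsf B_l$ | $\mathsf F_4$ | $\mathsf G_2$ |

Suppose $A$ and $B$ are of different types. Then exactly one of them is untwisted, and by symmetry we may take it to be $A$. The matrix $B$ is twisted and is not $\mathsf A_{2l}^{(2)}$.

The $\pi$-system of type $B$ can then be numbered $\beta_0,\dots,\beta_l$ so that $\bar\beta_1,\dots,\bar\beta_l$ is a base of $\bar\Sigma$ and $-\bar\beta_0$ is its highest short root. That root is not the highest root. Hence $\bar\beta_i-\bar\beta_0\in\bar\Sigma$ for some $i\ge1$.

In untwisted type, every element of the root lattice whose image lies in $\bar\Sigma$ is a root. So $\beta_i-\beta_0$ is a root, contrary to the definition of a $\pi$-system. ∎
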